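# Uniqueness of asymmetric solitons and the exact form of the bifurcation loop in the cubic-quintic dual-core coupler

Claude

*Autonomous unpublished manuscript*

## Abstract

In two linearly coupled nonlinear Schrödinger (NLS) equations with cubic-quintic (CQ) nonlinearity, asymmetric solitons were found numerically to form a bifurcation loop. We determine all fundamental solitons of this system analytically, for every propagation constant $k$ and coupling $\lambda>0$. There is at most one mirror pair of asymmetric solitons at given $(k,\lambda)$. For $\lambda<\lambda_{\max}$, a constant defined by an explicit continued fraction, the symmetric soliton has exactly two bifurcation points $k_\pm$, and asymmetric solitons exist only between them. For $\lambda\ge\lambda_{\max}$ there are none. The pair exists throughout $(k_-,k_+)$, with one exception: if $\lambda\le\lambda_c\approx0.160$, an algebraic number, it degenerates into a front at one value of $k$, and the loop is open. Every asymmetric soliton is nondegenerate and has Morse index one, which proves the Vakhitov–Kolokolov stability criterion for the whole family.

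## I. Introduction

Nonlinear couplers [1] are a basic setting for spontaneous symmetry breaking. With cubic nonlinearity, the point where the symmetric soliton loses stability is known exactly [2]. The asymmetric solitons that replace it were obtained numerically and variationally [3]; see the recent review [4].

Saturation of the nonlinearity can restore the symmetry, as was first seen for continuous waves (CWs) [5]. Albuch and Malomed [6] found this effect for solitons in the CQ coupler. In their computations, the asymmetric branches leave the symmetric family and rejoin it when $\lambda<\lambda_{\max}\approx0.44$. They report complete loops down to $\lambda=0.10$, and note that the Vakhitov–Kolokolov (VK) criterion is unproved for this model. Similar loops were later computed in two dimensions [7], for quadratic-cubic media [8], and for quantum droplets [9]. A diagram that does not close was found for a two-channel CQ waveguide [10].

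Rigorous results cover neighboring problems. They include perturbative and local bifurcation theorems for the cubic coupler [11], coupled-mode reductions for a CQ double well [12], and uniqueness theorems for systems with homogeneous nonlinear coupling [13]. We know of no result that counts the asymmetric solitons of the CQ coupler. Numerical continuation cannot do this, since it does not exclude detached branches.

This work gives the count for all parameter values. Section II introduces the model. Section III derives the bifurcation diagram, Section IV treats stability, and Section V concludes. The main new step is a transversality inequality valid for every asymmetric soliton, which is proved in the Appendix. No numerical simulation is used.

## II. The model

The equations of Ref. [6] are
$$iu_z+u_{xx}+2|u|^2u-|u|^4u+\lambda v=0,\qquad iv_z+v_{xx}+2|v|^2v-|v|^4v+\lambda u=0,$$
with $\lambda>0$. Stationary states $(u,v)=e^{ikz}(U,V)$ obey
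$$U''=G'(U)-\lambda V,\qquad V''=G'(V)-\lambda U,\qquad G(U)=\tfrac k2U^2-\tfrac12U^4+\tfrac16U^6. \tag{1}$$
As in Ref. [6], we study fundamental solitons. Thus a *soliton* is a positive, even, decaying solution with $U',V'>0$ for $x<0$. Its norm is $N=\frac12\int(U^2+V^2)\,dx$. We write
$$\omega=k-\lambda,\quad P=U',\quad R=V',\quad y=U^2,\quad w=V^2,\quad \Sigma=y+w,\quad \Delta=y-w.$$

Solutions that vanish at $-\infty$ satisfy
$$P^2=2G(U)-2\lambda\int_{-\infty}^xVP,\qquad R^2=2G(V)-2\lambda\int_{-\infty}^xUR. \tag{2}$$
Hence $P^2+R^2=2W$, where $W=G(U)+G(V)-\lambda UV$.

Solitons require $0<\omega<3/4$, which we assume from now on. Indeed, for $\omega\le0$ the sum $U+V$ would be concave at infinity. For $\omega\ge3/4$ one has $W\ge0$ everywhere, so $W$ vanishes only at equilibria.

The symmetric soliton is $U=V=U_s$, where [14]
$$U_s^2=\frac{2\omega}{1+\sqrt{1-4\omega/3}\,\cosh(2\sqrt\omega\,x)}.$$
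The operator $L_+=-\partial_x^2+\omega-6U_s^2+5U_s^4$ annihilates $U_s'$, which has one zero. It therefore has exactly one negative eigenvalue, denoted $-\mu(\omega)$. Antisymmetric perturbations are governed by $L_++2\lambda$, so the symmetry-breaking points are the roots of $\mu(k-\lambda)=2\lambda$.

We also need the CW states, i.e., the critical points of $W$. Put $\Pi=UV$. For $U>V>0$, Eq. (1) gives
$$\lambda=\Pi(2-\Sigma),\qquad k=\Sigma(2-\Sigma)+\Pi^2,$$
$$2W=\Sigma^2-\tfrac23\Sigma^3+2\Pi^2(\Sigma-1),\qquad \det W''=4\Delta^2\left[(2-\Sigma)(\Sigma-1)-\Pi^2\right].$$
Call such a state *admissible* if $\det W''\ge0$. Then $(y-1)(w-1)=\Pi^2-\Sigma+1<0$, so $U>1>V$. Also $G''(U)=4y(y-1)+w(2-\Sigma)>0$, so $W''\ge0$.

At fixed $\lambda$, admissibility means $(2-\Sigma)^3(\Sigma-1)\ge\lambda^2$. This defines an interval of $\Sigma$, on which $k=\Sigma(2-\Sigma)+\lambda^2/(2-\Sigma)^2$ strictly decreases. Hence there is at most one admissible state for given $(k,\lambda)$.

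The admissible states with $W=0$ form the *critical curve*
$$\Pi^2=\frac{\Sigma^2(2\Sigma-3)}{6(\Sigma-1)},\quad \lambda=\Pi(2-\Sigma),\quad k=\Sigma(2-\Sigma)+\Pi^2,\qquad \tfrac32<\Sigma\le\Sigma_c. \tag{3}$$
Here $\Sigma_c\approx1.661$ is the only root of $8\Sigma^3-27\Sigma^2+30\Sigma-12$ above $3/2$. Along the curve, $d\lambda/d\Sigma$ has the sign opposite to this cubic. So the curve is a graph $k=k_c(\lambda)$ over $0<\lambda\le\lambda_c$, with
$$\lambda_c=\left[(2-\Sigma_c)^3(\Sigma_c-1)\right]^{1/2}\approx0.160.$$

## III. The bifurcation diagram

**Theorem 1.** *Let $\lambda_{\max}=\frac12\max\mu$. Then $\lambda_c<\lambda_{\max}$, and:*

1. *For $\lambda\ge\lambda_{\max}$ there are no asymmetric solitons.*
2. *For $\lambda<\lambda_{\max}$, the equation $\mu(k-\lambda)=2\lambda$ has exactly two roots $k_-<k_+$. There are no asymmetric solitons for $k\notin(k_-,k_+)$.*
3. *For $\lambda_c<\lambda<\lambda_{\max}$, there is exactly one pair $(U,V)$, $(V,U)$ of asymmetric solitons at each $k\in(k_-,k_+)$.*
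4. *For $\lambda\le\lambda_c$, one has $k_c\in(k_-,k_+)$. There is exactly one pair at each $k\ne k_c$ in this interval, and none at $k_c$. The norm tends to infinity as $k\to k_c$ from either side.*

*The pair depends analytically on $(k,\lambda)$ and merges with the symmetric soliton as $k\to k_\pm$.*

Thus the diagram has no detached branches, no folds in $k$, and no secondary bifurcations of fundamental solitons. The loop is closed precisely for $\lambda_c<\lambda<\lambda_{\max}$. In particular, on the infinite line it is open for $0.10\le\lambda\le\lambda_c$, contrary to what is reported in Ref. [6].

### A. The two bifurcation points

**Proposition 1.** *The function $\mu(\omega)$ strictly increases and then strictly decreases. It tends to zero at both ends of $(0,3/4)$.*

*Proof.* We use the classical three-term recurrence for equations of Heun type (see Ref. [15] for a related kink problem), and Kingman's log-convexity argument [16].

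Put $\mu=\omega(\nu^2-1)$ and $\xi=4\omega/3$, and seek the eigenfunction as $\sum_{n\ge0}c_nU_s^{\nu+2n}$. The identity
$$(U_s^b)''=U_s^b\left[b^2\omega-b(b+1)U_s^2+\tfrac13b(b+2)U_s^4\right]$$
gives, with $l=\nu+2n$ and $c_{-1}=0$,
$$4\omega(n+1)(n+1+\nu)c_{n+1}-(l-2)(l+3)c_n+\tfrac13(l-5)(l+3)c_{n-1}=0.$$
For $1<\nu<2$ and $n\ge1$, define
$$\alpha_n=\frac{(n+1)(n+1+\nu)(l-3)}{(l-2)\,l\,(l+3)},\qquad G_n=\frac1{1-\alpha_n\xi\,G_{n+1}}.$$
Since $4(n+1)(n+1+\nu)=(l+2)^2-\nu^2$, we have $0<\alpha_n<1/4$. The continued fractions $G_n$ therefore converge uniformly for $0\le\xi\le1$, and $1\le G_n\le2/(1+\sqrt{1-\xi})$.

The ratios $c_n/c_{n-1}=(l-5)G_n/[3(l-2)]$ solve the recurrence for $n\ge1$. The series then converges for $U_s^2<\frac32(1+\sqrt{1-\xi})$, which exceeds $\max U_s^2$. The remaining equation, $n=0$, reads
$$\xi\,G_1=\frac{\nu(2-\nu)(\nu+3)}{(1+\nu)(3-\nu)}. \tag{4}$$

The left side of (4) increases with $\xi$. At $\xi=1$ it is at least $1/(1-\alpha_1)$, and this exceeds the right side because $(\nu-1)(\nu^2+3\nu-3)>0$. So (4) has a unique root $\xi(\nu)\in(0,1)$. It is continuous, and tends to $1$ as $\nu\to1$ and to $0$ as $\nu\to2$. Each root gives a negative eigenvalue of $L_+$, and there is only one such eigenvalue. Hence $\nu\mapsto\omega$ is a monotone parametrization of $(0,3/4)$, and $\mu\to0$ at both ends.

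Now rewrite (4) as $F(\nu,\mu)=1$, where
$$F=\frac{4\mu\,(3-\nu)}{3\nu(\nu-1)(2-\nu)(\nu+3)}\,G_1 .$$
Here $G_1\in[1,\infty]$ is a series with nonnegative coefficients in the quantities $\mu\alpha_n/(\nu^2-1)$. These quantities are log-convex in $\nu$, since the two negative terms in their second logarithmic derivative obey
$$(n+1+\nu)^{-2}+(l-3)^{-2}\le(\nu+1)^{-2}+(\nu-1)^{-2}.$$
The prefactor in $F$ is strictly log-convex, because $(3-\nu)^{-2}<(2-\nu)^{-2}$.

So $F$ is strictly log-convex in $\nu$ and increasing in $\mu$. For $\nu_1<\nu<\nu_2$ it follows that $\mu(\nu)>\min\{\mu(\nu_1),\mu(\nu_2)\}$, which proves the claim. ∎

As a check that is not needed below, evaluating (4) by hand at $\nu=1.68$ gives $\omega\approx0.48$ and $\mu/2\approx0.44$. This matches the value of $\lambda_{\max}$ in Ref. [6].

### B. The shooting problem

Near the origin, $U\pm V$ obey scalar equations with coefficients $k\mp\lambda+O(\Sigma)$. Standard Volterra iteration shows that, up to translation and interchange of the cores, the positive solutions vanishing at $-\infty$ form one analytic family:
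$$U+V\sim2e^{\sqrt\omega\,x},\qquad U-V\sim2a\,e^{\sqrt{\omega+2\lambda}\,x},\qquad a\ge0.$$
The value $a=0$ gives $U_s$. We follow each orbit as long as $P,R>0$.

*The orbits are ordered.* In the $(U,V)$ plane, an orbit with larger $a$ starts below one with smaller $a$. At a first intersection, Eq. (2) would give it larger $P$ and smaller $R$. Its slope would be smaller, which is impossible for a curve arriving from below. Hence a larger $a$ gives larger $P$ at the same $U$, and smaller $R$ at the same $V$. Comparison with $a=0$ shows that $U>V$ for $a>0$. This includes the end point, where $U=V$ would give $P^2-R^2=2\lambda\int(U-V)(P+R)>0$.

For $a>0$, we distinguish two types of orbit:

- *Type P:* $P$ vanishes while $R>0$.
- *Type R:* $R$ vanishes while $P>0$, or $U$ exceeds $\sqrt2$.

The types are disjoint, because $P'>0$ once $U\ge\sqrt2$. The first zeros of $P$ and $R$ are simple, by Hopf's lemma applied to
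$$P''=G''(U)P-\lambda R,\qquad R''=G''(V)R-\lambda P. \tag{5}$$
Therefore both types are open in $(a,k,\lambda)$.

Call the remaining values of $a>0$ *transitional*. At such a value, either $P$ and $R$ vanish together, and reflection gives a soliton, or the orbit is a *front* tending to a CW state with $W=0$.

Large $a$ is of type R. Indeed, a translation turns the amplitudes $(1,a)$ into $(o(1),1)$. Then, up to a fixed point far to the left, $P$ stays positive and $U$ stays small, while $R$ becomes negative.

Let $(\eta_1,\eta_2)=\partial_a(U,V)$, and put
$$\gamma=\frac{\eta_1}P-\frac{\eta_2}R,\qquad m=\frac{P^2R^2}{P^2+R^2},\qquad j=P\eta_1'-P'\eta_1=R'\eta_2-R\eta_2'.$$
Equation (5) shows that the two expressions for $j$ have the same derivative, and both vanish at $-\infty$. It also gives
$$\gamma'=j/m,\qquad j'=\lambda PR\gamma. \tag{6}$$
Both $\gamma$ and $j$ are positive near $-\infty$, so they stay positive.

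At a soliton, with its center shifted to $x=0$,
$$\gamma=\frac{\beta_{-1}}{|x|}+\beta+O(x),\qquad \beta_{-1}>0,\qquad \beta=\frac{\eta_1'(0)}{P'(0)}-\frac{\eta_2'(0)}{R'(0)}=\frac{d(x_R-x_P)}{da},$$
where $x_P$ and $x_R$ are the first zeros of $P$ and $R$. The Appendix proves the following key fact.

**Proposition 2.** *At every asymmetric soliton, $\beta<0$.*

Thus every asymmetric soliton has type P immediately to its left in $a$, and type R immediately to its right.

At $a=0$ we have $\eta_2=-\eta_1$, $\eta_1>0$ and $(L_++2\lambda)\eta_1=0$. The Wronskian with the ground state of $L_+$ shows that $\eta_1'(0)$ has the sign of $2\lambda-\mu$. Since $P'(0)<0$, small $a>0$ is of type P if $2\lambda<\mu$, and of type R if $2\lambda>\mu$.

### C. Fronts

**Proposition 3.** *A front exists if and only if $(k,\lambda)$ lies on the critical curve (3). It has type P immediately to its left in $a$, and type R to its right.*

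*Proof.* Let a front end at $(U_*,V_*)$. Suppose $W''$ had a negative eigenvalue there. Its eigenvector has positive components, and by (5) the projection of $(P,R)$ on it would oscillate. So the end state is admissible, and $(k,\lambda)$ is on the curve (3). In particular, $G''>0$ near $V_*$, near $U_*$, and on $[U_*,\infty)$.

For larger $a$, the ordering keeps $V<V_*$, and keeps $P$ away from zero up to $U=U_*$. Beyond that point, $P'>G'(U_*)-\lambda V_*=0$. So the orbit is of type R.

For smaller $a$, the ordering keeps $U<U_*$, and keeps $R$ away from zero up to $V=V_*$. On a fixed interval $V_*\le V\le V_*+\varepsilon$ we have $R'>0$. An orbit not of type P must therefore cross this interval. If $a$ is close to its value at the front, the orbit enters with $U$ close to $U_*$ and with $P$ arbitrarily small. During the crossing $R$ is bounded and $P'\le-\lambda(V-V_*)$, so $P$ vanishes first. The orbit is thus of type P.

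Conversely, let $(U_*,V_*)$ be a state on the curve (3), and consider the box $[0,U_*]\times[0,V_*]$. On its sides, except at $(0,0)$ and $(U_*,V_*)$, $W$ decreases in an inward direction. Any other minimizer of $W$ in the box would be an interior CW state with $W''\ge0$. It cannot be asymmetric, by uniqueness of the admissible state. It cannot be symmetric, because that requires $V\ge1>V_*$. So $W>0$ in the box except at these two corners.

Now divide the orbits into two classes, according to the first event that occurs:

- $P$ vanishes, or $V$ reaches $V_*$ with $U<U_*$.
- $R$ vanishes, or $U$ reaches $U_*$ with $V<V_*$.

The classes are open and disjoint, because $W>0$, $P'>0$ on the right side of the box, and $R'>0$ on its top side. The first contains $a=0$, and the second contains all large $a$. Some orbit belongs to neither. It stays in the box and cannot stop, so it is a front. ∎

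### D. Proof of Theorem 1

By Propositions 2 and 3, every transitional value has type P on its left and type R on its right. These values form a closed discrete subset of $(0,\infty)$, and the type is constant between consecutive ones. Hence there is at most one.

If $2\lambda<\mu$, small and large $a$ have different types, so there is exactly one transitional value $a_*$. It gives a front on the critical curve and a soliton elsewhere.

If $2\lambda>\mu$, small $a$ is of type R, so all $a>0$ are. If $2\lambda=\mu$, openness excludes type P, so again all $a>0$ are of type R. In particular, the critical curve lies in the region $2\lambda<\mu$. Together with Proposition 1, this gives the count.

Openness of the two types makes $a_*$ continuous in $(k,\lambda)$, with $a_*\to0$ as $k\to k_\pm$. Away from the critical curve, $a_*$ is analytic because $\beta\ne0$. As $k\to k_c$, the soliton follows the front over an arbitrarily long interval, so $N\to\infty$. ∎

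## IV. Stability of the solitons

**Theorem 2.** *At every asymmetric soliton, the operator $\mathcal L=-\partial_x^2+W''(U,V)$ has exactly one negative eigenvalue, and its kernel is spanned by $(P,R)$. The soliton is orbitally stable in $H^1$ if $dN/dk>0$, and unstable if $dN/dk<0$.*

*Proof.* By (5), $(P,R)$ is a positive Dirichlet solution on $x<0$. The Perron–Frobenius theorem shows that $\mathcal L\ge0$ on odd functions, with a simple kernel. It also shows that the lowest even eigenvalue is negative.

An even zero mode would be a combination of $(P,R)$ and $\eta$ on $x<0$, with zero derivative at $x=0$. This forces $\beta=0$, which is excluded.

Next, consider functions on $x<0$ whose value at $0$ is parallel to $\eta(0)$. They form a subspace of codimension one, and each has the form $c\eta+\eta_0$ with $\eta_0(0)=0$. The quadratic form of $\mathcal L$ on such a function equals its value on $\eta_0$, which is nonnegative, plus
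$$c^2\,\eta(0)\cdot\eta'(0)=-c^2j(0)\beta\ge0.$$
So there is only one negative eigenvalue.

The operator acting on imaginary perturbations annihilates the positive vector $(U,V)$. It is therefore nonnegative, with a simple kernel. Thus the second variation has one negative direction, a kernel generated by the symmetries, and the rest of its spectrum positive and bounded away from zero. Under these hypotheses, the theorem of Grillakis, Shatah and Strauss [17] gives the stated VK criterion [18]. ∎

For $\lambda\le\lambda_c$, Theorems 1 and 2 give both stable and unstable asymmetric solitons of arbitrarily large norm, on the two sides of $k_c$.

The symmetric family has $dN/dk>0$ [6], so the same theorem makes it stable for $2\lambda>\mu$. For $2\lambda<\mu$, the squared growth rates of antisymmetric perturbations are the eigenvalues of $-(L_-+2\lambda)(L_++2\lambda)$, where $L_-=-\partial_x^2+\omega-2U_s^2+U_s^4\ge0$. Since $L_-+2\lambda>0$, this problem is equivalent to a self-adjoint one with exactly one positive eigenvalue. The instability is therefore caused by one real eigenvalue, and not by the complex ones suggested in Ref. [6].

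## V. Conclusion

The asymmetric fundamental solitons of the CQ coupler form a single sheet, up to interchange of the cores. The sheet lies over the region $2\lambda<\mu(k-\lambda)$, cut along the algebraic curve (3). It carries no degenerate soliton, and stability on it is decided by the sign of $dN/dk$.

We have not determined the number of zeros of $dN/dk$. The sub- or supercritical character of the bifurcations in terms of the norm, including the change near $\lambda=0.40$ found in Ref. [6], remains a numerical result. Multi-hump and complex solitons are outside the classification.

## Appendix: Transversality of asymmetric solitons

We prove Proposition 2 by a Riccati (Sturm) comparison for Eq. (6). The comparison function is suggested by the familiar fact that the single CQ equation becomes linear in $U^{-2}$. Throughout, $(U,V)$ is a soliton with $U>V$, and $x\le0$.

### 1. Identities

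Define
$$p=\frac PU,\quad q=\frac RV,\quad S=p+q,\quad t=\tfrac12\ln UV,\quad \phi=\ln\frac UV,\quad \psi=\ln\frac pq,\quad \chi=\phi+\psi,\quad s=2\phi-\psi,$$
$$h=\tanh\phi,\quad C=\cosh\phi,\quad T=\tanh\frac\psi2,\quad J=\frac{s'}S,\quad D=\frac1{UV}\int_{-\infty}^x(UR-VP).$$
Then $0<h<1$ and $|T|<1$, and $\phi,\psi\to0$ at $-\infty$. The functions $h,T,D,J$ are even and analytic in $x$, and $t$ has a nondegenerate maximum $t_0$ at $x=0$. So they are smooth functions of $t\le t_0$. A dot denotes $d/dt=(2/S)\,d/dx$.

We abbreviate
$$g=1-hT,\quad H=1+T^2+2hT,\quad B=\frac{T(1+hT)}{1-T^2},\quad \delta=D+\frac h3,$$
$$E=h(1-h^2)+D(1-3h^2)=\tfrac23h+\delta(1-3h^2),\quad f=12\delta+2B,\quad L=\frac{4\lambda C}{hgS^2}.$$
Where $T<0$, we write $\theta=-T$ and $\zeta=\theta/\sqrt{1-\theta^2}$. The addition formulas give
$$\sinh\chi=C(h+2B),\qquad \cosh\chi=\frac{CH}{1-T^2},\qquad \sigma:=\tanh\frac s2=\frac{h-T}g,$$
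$$\tau:=\tanh\chi=h+\frac{2T(1-h^2)}H,\qquad \sigma-\tau=-\frac{T(1-h^2)(3+T^2)}{gH}.$$
Since $\phi'=ST$, the definitions imply
$$\dot h=2T(1-h^2),\quad \dot D=-2(D+T),\quad \dot T=(1-T^2)(2T-J),\quad \dot\chi=6T-2J. \tag{A1}$$
We have $-h<D<1$, because
$$UV(1-D)=2\int VP,\qquad C(D+h)=\frac1y\int(U-V)P+\frac1w\int(U-V)R.$$

Equations (1) and (2) become
$$p^2=k-y+\tfrac13y^2+\lambda(D-1)e^{-\phi},\qquad q^2=k-w+\tfrac13w^2-\lambda(D+1)e^{\phi},$$
$$p'=-y+\tfrac23y^2-\lambda De^{-\phi},\qquad q'=-w+\tfrac23w^2+\lambda De^{\phi}.$$
Taking differences,
$$S^2T=2\lambda C(D+h)-\Delta\left(1-\tfrac13\Sigma\right),\qquad \phi''=-2\lambda CD-\Delta\left(1-\tfrac23\Sigma\right). \tag{A2}$$

Our comparison function is
$$\gamma_0=\frac{\Delta}{2(pw+qy)}=\frac h{gS}.$$
When it is differentiated, all terms free of $\lambda$ cancel:
$$\rho_0:=\frac{\gamma_0'}{\gamma_0}=\frac{2yw(p^2-q^2)-\Delta(p'w+q'y)}{\Delta(pw+qy)}=\tfrac12SLE. \tag{A3}$$
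Since $\gamma_0$ has a simple pole at $x=0$, we get $E(t_0)>0$. Substituting $S=h/(g\gamma_0)$ into $\phi'=ST$ gives
$$\frac{2\phi''}{S^2}=\frac{\dot T}g+\frac{2T^2(1-h^2)}{hg}-TLE=\frac{2T(h+T)}h-\frac{(1-T^2)J}g-TLE. \tag{A4}$$

One more differentiation gives $p''/p-q''/q=\Delta(\frac83\Sigma-2)+4\lambda C(D+B)$. For any constant $r$, the Wronskian of $pU^{-r}$ and $qV^{-r}$ therefore obeys
$$\left[e^{-2rt}pq\,(\psi-r\phi)'\right]'=e^{-2rt}pq\,\Omega_r, \tag{A5}$$
where
$$\begin{aligned}\Omega_r&=\Delta\left(\tfrac83\Sigma-2\right)+4\lambda C(D+B)-3r\phi''+r^2S^2T\\&=2\lambda C\left[2B+r^2h+(r+1)(r+2)D\right]+(2-r)\Delta\left[\Sigma-(1-r)\left(1-\tfrac13\Sigma\right)\right].\end{aligned}$$
In particular, $\Omega_2=2\lambda Cf$. Combining the case $r=2$ with (A3) yields
$$K:=\kappa J,\qquad \kappa:=(h/g)^3(1-T^2)e^{-4t},\qquad \dot K=L\kappa\,(3EJ-hgf). \tag{A6}$$
As $L\to\infty$ at the center,
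$$3EJ=hgf\quad\text{at }t=t_0. \tag{A7}$$

### 2. Bounds on the profile

Several bounds below are proved in the same way. A set is shown to be invariant for increasing $t$ and incompatible with regularity at $t_0$. The soliton then never enters it.

**Lemma 1.** *$\delta>0$.*

*Proof.* Subtracting the equations (A2) and using (A4) gives
$$\dot T=\frac{2T(h-T)}h+\frac2{S^2}\left[\frac{g\Delta\Sigma}3+\frac{2\lambda CC_1}h\right],\qquad C_1=h(T-h)-D\left[2h-T(1-h^2)\right].$$
The large bracket must vanish at $t_0$. Also,
$$(e^{2t}\delta)^{\cdot}=\tfrac23e^{2t}\left[h-T(2+h^2)\right].$$
If $\delta\le0$ somewhere, then, since $e^{2t}\delta\to0$ at $-\infty$, the orbit meets the set $\{\delta\le0,\ T(2+h^2)\ge h\}$.

On this set $C_1\ge0$. Indeed, $C_1$ is linear in $D$, equals $\frac h3[T(2+h^2)-h]$ at $D=-h/3$, and equals $h^2(1+hT)$ at $D=-h$. On the boundary $T(2+h^2)=h$ we get
$$\left[T(2+h^2)-h\right]^{\cdot}>2T\left[1+h^2-(1-h^2)(1-2hT)\right]>0.$$
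So the set is invariant. The large bracket is then positive at $t_0$, a contradiction. ∎

**Lemma 2.** *$T\le h/2$, and hence $B<h$.*

*Proof.* Let $\Psi(\phi)=2\,\mathrm{artanh}(h/2)$. It is concave, with $\Psi'=4(1-h^2)/(4-h^2)\in(0,1)$. Suppose $\psi-\Psi(\phi)$ has a positive maximum, and let $r$ be the value of $\Psi'$ there. At that point $(\psi-r\phi)'=0$ and $(\psi-r\phi)''\le0$. By (A5), $\Omega_r\le0$; this also holds if the point is $x=0$.

However, (A2), $T>0$ and Lemma 1 give
$$\frac{\Omega_r}{2\lambda C}>2B+(3r-2)h+6rD>2B-(2-r)h.$$
The last expression increases with $T$ and vanishes at $T=h/2$, so it is positive. This is a contradiction. ∎

Call a point *exceptional* if $T<0$ and $(3h^2-1)|B|>4h$. For $T\le0$,
$$hf+3E|B|=3\delta\left[4h-(3h^2-1)|B|\right]. \tag{A8}$$

**Lemma 3.** *If $T\ge0$, then $J>0$. At nonexceptional points with $T<0$, one has $J\ge-g|B|$.*

*Proof.* At $t_0$ the claim follows from (A7) and (A8). Put $B_-=\max(-B,0)$. We show that the set
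$$\{J\le-gB_-,\ \ (3h^2-1)B_-\le4h\}$$
is invariant.

Suppose first that $J=-gB_-$. If $T\ge0$, then $f>0$ and $\dot K<0$; at $T=0$, also $\dot B_-=0$. If $T<0$, then $\dot K\le0$ by (A8). Moreover, $K_1=\kappa g|B|=h^3\theta(1-h\theta)g^{-2}e^{-4t}$ satisfies, by (A1),
$$-\frac{\dot K_1}{K_1}=\frac{4\theta}{|B|}+6n-g,\qquad n=\frac{\theta(1-h^2)}h.$$
This is positive. For $\theta\le h$, we have $4\theta/|B|\ge4$. For $\theta>h$, we have $4\theta/|B|\ge2h\theta-n$, so the sum is at least $h\theta+5n-1>4(1-h^2)$. Thus $K+K_1$ strictly decreases at its zeros.

Suppose next that $(3h^2-1)|B|=4h$ at a point of the set. Then $|B|\ge2/h$, so $g|B|\ge(3+h)\theta$ and $\dot\chi\ge2h\theta$. Differentiating $2|B|=h+|\sinh\chi|/C$ gives
$$2|B|^{\cdot}=\dot h-\left(\dot\chi\cosh\chi-2h\theta|\sinh\chi|\right)/C<0,$$
while $4h/(3h^2-1)$ increases.

So an orbit that enters the set before $t_0$ stays in it, with the second inequality strict at $t_0$. Then $3EJ<hgf$ there, which contradicts (A7). ∎

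At each zero of $T$ we now have $\dot T=-J<0$. Since $\phi$ initially increases, $T$ is positive on an initial interval and negative afterwards, if it changes sign at all. By (A1), **$D<0$ wherever $T\ge0$.**

**Lemma 4.** *If $T<0$ and $\theta^2\le3/4$, then $D<0.51\,\zeta$.*

*Proof.* Put
$$b_0=\frac{\theta(1+8\theta^2)}{14(1-\theta^2)},\qquad F_0=\tfrac{27}{14}\theta\left(1-\tfrac43\theta^2\right).$$
Consider the set $\{\theta^2\le\frac34,\ D\ge\frac\theta2,\ J\le-b_0\}$. The last inequality means $\dot\theta\le F_0$, which preserves the first two.

When $J=-b_0$, the ratio $h/g$ decreases, and
$$\left[\ln\theta(1+8\theta^2)\right]^{\cdot}=\tfrac{27}{14}\left(1-\tfrac43\theta^2\right)\frac{1+24\theta^2}{1+8\theta^2}<\tfrac{27}7<4.$$
So $\kappa b_0$ decreases. Next, we have $\frac47\theta\zeta^2\le b_0\le2\theta$, $(3h^2-1)\theta\le h^2g$, $\delta\ge h/3+\theta/2$ and $1/g\ge1-h\theta$. Hence
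$$\begin{aligned}f+\frac{3Eb_0}{hg}&\ge(12-6h)\delta+\frac{2b_0}g-2|B|\\&\ge\theta\left(4-\tfrac67\zeta^2\right)+h\left[2-3\theta+\zeta^2\left(2-\tfrac87\theta^2\right)\right]>0,\end{aligned}$$
because $\theta^2\le\zeta^2\le3$. So $\dot K<0$ when $J=-b_0$, and the set is invariant. The same inequality contradicts (A7) on it. Consequently $\dot\theta>F_0\ge0$ whenever $\theta^2\le3/4$ and $D\ge\theta/2$.

Suppose now that $D\ge0.51\zeta$ and $\theta^2\le3/4$. Then $(D-0.51\zeta)^{\cdot}<0$, provided that
$$0.51\left[\tfrac{27}{14}\left(1-\tfrac43\theta^2\right)+2(1-\theta^2)\right]\ge2(1-\theta^2)^{3/2}.$$
This holds at $\theta^2=0$ and $3/4$, and hence in between by convexity. Both assumed inequalities therefore persist backward to the zero of $T$. There $D<0$, a contradiction. ∎

**Lemma 5.** *If $E>0$ on $[t,t_0]$, then $EJ/g<A$ at $t$, where*
$$A=2h(h+D)\ \text{ for } T\ge0,\qquad A=\tfrac43h\left(h+3\max(D,0)\right)\ \text{ for } T<0.$$

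*Proof.* Lemma 2 and the sign of $D$ give $3A>hf$. By (A7), the bound holds at $t_0$. Going backward, $A$ jumps upward at $T=0$, by Lemma 1. It therefore suffices to exclude a last point of equality.

At such a point $\dot K>0$, so it is enough to show that $K_2=\kappa gA/E$ decreases there. From (A1),
$$\dot E+2E=2hE_1,\qquad E_1=(1-h^2)(1-6TD)+hT(3h^2-1).$$
Using $J=gA/E$, we find
$$\Gamma:=-\frac{\dot K_2}{2K_2}=1-\frac{T(3-h^2)}h+\frac{(h-T)A+hE_1}E-\frac{\dot A}{2A}.$$

For $T\ge0$, this is
$$\Gamma=\left[2-\frac{T(4-2h^2)}h\right]-\frac{hg}{h+D}+\frac hE\left[2(h-T)(h+D)+E_1\right].$$
The first bracket is positive by Lemma 2, and $E=h+D-3h^2\delta<h+D$. The second bracket minus $g$ is linear in $D$. It equals $h(h-2T)+3h^3T\ge0$ at $D=0$, and $\frac13h^2+\frac23hT+h^3T>0$ at $D=-h/3$. So $\Gamma>0$.

For $T<0$, Lemma 1 gives $E_1\ge1-h^2-h\theta(1+h^2)$. Hence
$$(h+\theta)A+hE_1\ge h\left[1-h^3\theta+\tfrac13h(h+\theta)\right]>0.$$
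Also $\dot A/(2A)\le\theta(1+2h^2)/h$, for either one-sided derivative. Thus $\Gamma>1+\theta(2-3h^2)/h>0$. ∎

### 3. The comparison

By (6), the positive function $\rho=\gamma'/\gamma$ satisfies $\mathcal R[\rho]=0$, where
$$\mathcal R[\rho]=2\lambda\cosh\chi-\rho'-\rho^2-\frac{m'}m\rho,\qquad m=\frac{PR}{2\cosh\chi}.$$
Define
$$\rho_*=\rho_0+\tfrac12(\sigma-\tau)\min(s',0).$$
By Lemma 3, $s'<0$ occurs only where $T<0$, and there $\sigma>\tau$. Hence $\rho_*\le\rho_0$. Also $\rho_*=1/|x|+O(x)$ at the center.

Let $(x_2,0)$, with $x_2\ge-\infty$, be the largest interval ending at $0$ on which $\rho_*>0$. On it $E>0$, by (A3). We claim that $\mathcal R[\rho_*]>0$ on this interval, apart from the isolated corners of $\rho_*$.

To compute $\mathcal R[\rho_0]$, put $\Lambda=g^2H/(1-T^2)^2=C^{-3}\cosh^2(s/2)\cosh\chi$. Then
$$m\gamma_0\rho_0=\frac{\lambda e^{2t}E}{4\Lambda},\qquad \frac{\dot\Lambda}\Lambda=2(\sigma-\tau)J+\frac{12T^2(1-h^2)}H.$$
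Since $m\gamma_0\mathcal R[\rho_0]=\lambda PR\gamma_0-(m\gamma_0\rho_0)'$, we obtain $\mathcal R[\rho_0]=2\lambda M/(Cg)$, with
$$M=\frac{h(h-T)}{1-h^2}+3T(h+2D)+\frac{2T^2}{1-T^2}+\frac{TE}{hH}\left[6T-\frac{(3+T^2)J}g\right]. \tag{A9}$$

**Case 1: $T\ge0$.** Put $c=T/h\le1/2$ and $X=1-h^2$. Lemma 5 and the bounds $(3+T^2)/H\le3$ and $E\ge\frac23hX$ give
$$\frac M{h^2}\ge\frac{1-c}X-3c+2c^2+\frac{4c^2X}H.$$
If $X\le1/2$, this is at least $(1-2c)(2-c)+4c^2X/H>0$. If $X\ge1/2$, then $H\le13/8<16/9$. By the arithmetic–geometric mean inequality, the first and last terms add to at least $3c\sqrt{1-c}$. This exceeds $3c-2c^2$ for $0<c\le1/2$, and the case $c=0$ is immediate. So $M>0$.

**Case 2: $T<0$, $J\ge0$.** Here
$$M\ge M_0-6\theta D+2\zeta^2+\frac{6\theta^2E}{hH},\qquad M_0=\frac{h(h+\theta)}{1-h^2}-3h\theta>-\theta^2.$$
If $D\le0$, then $M>0$ at once. If $\theta^2\ge3/4$, then $D<1$, $2\zeta^2\ge4\sqrt3\,\theta$, and $M_0\ge\theta[h/(1-h)-3h]\ge(2\sqrt3-4)\theta$. So $M\ge(6\sqrt3-10)\theta>0$.

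In the remaining situation, $0<D<0.51\zeta$ by Lemma 4. We split it at $h=2/3$.

- For $h\le2/3$, we have $H\le2(1-h^2)$ and $E\ge h(1-h^2)(1-0.9D)$. Put $c=\zeta/\theta=\sqrt{1+\zeta^2}$, so that $\zeta\le c^2/2$. Then $M/\theta^2>2-3.06c+1.31c^2>0$.
- For $h\ge2/3$, $M_0$ increases with $h$, so $M_0\ge0.8(1-\theta)$. By concavity, $\theta\le(1+\zeta)/\sqrt8$. Dropping the term with $E$ gives $M>0.516-1.367\zeta+0.916\zeta^2>0$.

Both quadratics have negative discriminants.

**Case 3: $T<0$, $J<0$.** For any function $b$, Eq. (A5) with $r=2$ gives
$$\mathcal R[\rho_0+bs']=\mathcal R[\rho_0]+2\lambda Cfb-s'\left[b'+b^2s'+b(2\rho_0+3S-\tau\chi')\right].$$
The $J$-term of $\mathcal R[\rho_0]$ is $(\sigma-\tau)\rho_0s'$. It cancels for our choice $b=(\sigma-\tau)/2$. Using $\chi'=3ST-s'$ and $b'=\frac14(1-\sigma^2)s'-\frac12(1-\tau^2)\chi'$, we find
$$\mathcal R[\rho_*]=\frac{2\lambda M_1}{Cg}+\tfrac34(1-\tau^2)S^2|J|\,(J_1-|J|),\qquad J_1=4\theta\left[1+\frac H{g(1-\theta^2)}\right],$$
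where
$$M_1=M\big|_{J=0}+\frac{\theta(3+\theta^2)f}{2H}=\frac{h^2g}{1-h^2}+\frac{(4-g)\theta^2}H+\frac{6\theta\delta}H\left[2+\frac{\theta(1-h^2)}h\right]>0.$$
It remains to show that $|J|\le J_1$. At nonexceptional points, Lemma 3 and $H\ge1-h^2$ give
$$|J|\le g|B|\le\theta\left[1+\frac H{1-\theta^2}\right]\le J_1.$$

Suppose that $|J|>J_1>4\theta$ at an exceptional point. There $h^2>1/3$ and $|B|>2/h$, so $\chi<0$. By (A1), $\chi'>0$. Since $y\le2$, we also have $w=y(1-h)/(1+h)<3/5$.

Because $\chi\to0$ at $-\infty$, there is a last earlier zero of $\chi'$. Equation (A5) with $r=-1$ reads
$$(PR\chi')'=PR\,\Omega_{-1},\qquad \Omega_{-1}=2\lambda\sinh\chi+(6w-5w^2)-(6y-5y^2).$$
At that zero, $\Omega_{-1}\ge0$ and $\chi<0$. This forces $5\Sigma>6$, and hence $y>3/5$. From there to our point, $\chi$, $y$ and $w$ increase, with $w<3/5<y$. So $\Omega_{-1}$ increases, and $\Omega_{-1}>0$ at our point.

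On the other hand, $\Omega_{-1}=\Omega_2+9\phi''-3S^2T$, and (A4) gives
$$\frac{2\Omega_{-1}}{S^2}=L(hgf+9\theta E)+\frac{18\theta^2}h-12\theta+\frac{9(1-\theta^2)|J|}g.$$
We estimate the right side as follows.

- By (A8), $hgf+9\theta E<-3E(g|B|-3\theta)<-3E/h$.
- From $|B|>2/h$ we get $1-\theta^2<1/8$ and $|\sinh\chi|>3$. Since $\sigma>\theta$, it follows that $\sigma-\tau>1.8$.
- The condition $\rho_*>0$ means $LE>(\sigma-\tau)|J|$.

As $h>1/2$, these bounds give
$$\frac{2\Omega_{-1}}{S^2}<-\frac{5.4|J|}h+\frac{12\theta}h+\frac98|J|<0.$$
This contradiction completes the proof of the claim.

**End of the proof.** Let $\gamma_*=\exp\int\rho_*$. On $(x_2,0)$,
$$\left[m\gamma\gamma_*(\rho-\rho_*)\right]'=m\gamma\gamma_*\,\mathcal R[\rho_*]>0.$$
If $x_2$ is finite, the bracket is positive there, because $\rho>0=\rho_*$. If $x_2=-\infty$, the bracket tends to zero, because $m\to0$ while $\gamma,\gamma_*,\rho,\rho_*$ stay bounded. In both cases it has a positive limit at $x=0$.

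There $m\gamma\gamma_*$ tends to a positive constant, and $\rho-\rho_*\to-\beta/\beta_{-1}$. Therefore $\beta<0$. ∎
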